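\documentclass[aps,notitlepage,onecolumn,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vb}{\mathbf}
\newcommand{\dd}{\mathrm d}
\newcommand{\gavg}{\gamma^{\mathrm{avg}}}
\newcommand{\gT}{\gamma^{T_\ast}}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gluon splitting in anisotropic plasmas: universal bounds on angular averaging and the breakdown of the $T_\ast$ approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the early plasma in heavy-ion collisions indicate that the gluon splitting rate is well reproduced by the angular average of the collision kernel, but not by the isotropic kernel used in QCD kinetic theory. In this letter, we go beyond particular kernels and treat both observations analytically. We prove that angular averaging changes the rate by at most a fraction $0.6\,\epsilon^2$ of the averaged result, where $\epsilon\le1$ is the anisotropic fraction of the kernel. A correction obtained from the isotropic solution halves this bound. Both statements hold for every kernel and parton energy, with thermal masses and without the harmonic approximation. For moderately anisotropic potentials, a second bound reaches the percent level. In contrast, for the standard initial condition with squeezing parameter $\xi$, the kinetic theory prescription overestimates the rate by a factor that grows without limit, as $\sqrt{\xi\ln\xi}$.
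\end{abstract}

\maketitle

\textbf{Introduction.}---%
Collinear gluon splitting drives both the energy loss of jets and the thermalization of the matter formed in heavy-ion collisions. Its rate $\gamma$ follows from the equation of Arnold, Moore, and Yaffe (AMY) \cite{AMY}, whose medium input is the elastic collision kernel $C(\vb q_\perp)$. At early times, this kernel depends on the direction of $\vb q_\perp$. Kinetic theory simulations \cite{KZ} nevertheless use an isotropic form \cite{AGZ}, fixed by the Debye mass $m_D$ and the infrared temperature $T_\ast$.

Altenburger, Boguslavski, and Lindenbauer \cite{ABL} extracted the anisotropic kernel from such a simulation and solved the AMY equation with the method of Ref.~\cite{L}. They found that the rate $\gavg$ from the angular-averaged kernel agrees with $\gamma$ within $2\%$, whereas the rate $\gT$ used in kinetic theory is initially three times too large. These are numerical results for particular kernels. They leave open whether angular averaging can fail in other media, and how large the error of $\gT$ can become.

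Other treatments of anisotropic radiation expand around isotropy \cite{HJG} or use the harmonic approximation \cite{HI,BHL}, in which maximal anisotropy lowers the mean energy loss by about $6\%$ \cite{BHL}. Recent nonequilibrium spectra beyond that approximation assume transverse isotropy \cite{BBLS}. We are not aware of any error bound for a general kernel. Such a bound should include kicks along a single axis, since Bose-enhanced scattering in a flat distribution transfers no momentum along the beam \cite{BKLLP}.

In this work, we prove a bound on $\gamma/\gavg$ that covers all kernels, including that extreme case, and we determine the growth of $\gT/\gamma$ with the plasma anisotropy.
\newline

\textbf{Collision kernel.}---%
We allow any nonzero kernel with
\begin{align}
C(\vb q_\perp)=C(-\vb q_\perp)\ge0,\qquad
\int_{\vb q_\perp}C(\vb q_\perp)\ln\Big(1+\frac{q_\perp^2}{m_D^2}\Big)<\infty, \label{eq:class}
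\end{align}
where $\int_{\vb q_\perp}=\int\dd^2\vb q_\perp/(2\pi)^2$ and $m_D>0$. Delta functions are permitted. The last condition says that the splitting rate induced by single scatterings is finite.

Let $\av{\cdot}$ denote the azimuthal average. We define the \emph{anisotropic fraction} $\epsilon\in[0,1]$ as the smallest number for which
\begin{align}
C(\vb q_\perp)\ge(1-\epsilon)\av{C(\vb q_\perp)}\quad\text{for all }\vb q_\perp. \label{eq:eps}
\end{align}
For example, $C\propto1+\epsilon\cos2\phi$ has anisotropic fraction $\epsilon$, and kicks along one axis have $\epsilon=1$. The dipole cross section is $C(\vb b)=\int_{\vb q_\perp}(1-\cos\vb q_\perp\!\cdot\vb b)\,C(\vb q_\perp)$.
\newline

\textbf{Gluon splitting rate.}---%
Up to a positive factor independent of the kernel, the rate for $p\to zp+(1-z)p$ is $\int_{\vb h}\vb h\cdot\mathrm{Re}\,\vb F$, where \cite{AMY,L}
\begin{align}
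2\vb h=\frac{i(h^2+m^2)}{2pz(1-z)}\vb F(\vb h)
+\frac12\sum_{y=1,z,1-z}\int_{\vb q_\perp}C(\vb q_\perp)\big[\vb F(\vb h)-\vb F(\vb h-y\vb q_\perp)\big]
\end{align}
and $m^2=m_D^2(1-z+z^2)/2$. We take the complex conjugate, pass to impact parameter space, and rescale the solution. This gives $(H+iV)\bm\Psi=H\bm\Psi_0$ with
\begin{align}
H=-\nabla^2+m^2,\qquad V(\vb b)=pz(1-z)\big[C(\vb b)+C(z\vb b)+C((1-z)\vb b)\big].
\end{align}
Here $\bm\Psi_0=\hat{\vb b}\,u_0(b)$, with $u_0=mK_1(mb)$, is the solution without scattering.

We use the bilinear pairing $(\vb f,\vb g)=\int\dd^2\vb b\;\vb f\cdot\vb g/(2\pi)$. By Eq.~\eqref{eq:class}, $R_1=(\bm\Psi_0,V\bm\Psi_0)$ is finite. The Lax--Milgram theorem then gives a unique $\bm\zeta=\bm\Psi-\bm\Psi_0$ with finite $(\bm\zeta^\ast,(H+V)\bm\zeta)$. The rate is proportional to $-\mathrm{Im}(\bm\Psi_0,H\bm\zeta)$. Since $H\bm\zeta=-iV\bm\Psi$, this equals
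\begin{align}
R=\mathrm{Re}\,(\bm\Psi_0,V\bm\Psi)=(\bm\Psi^\ast,V\bm\Psi)\le R_1. \label{eq:R}
\end{align}
The second equality holds because $(\bm\zeta^\ast,V\bm\Psi)$ is imaginary, and the inequality is Cauchy--Schwarz.

For the averaged potential $\bar V=\av V$, the solution is $\bm\psi=\hat{\vb b}\,u(b)$, with $u=|u|e^{-i\theta}$ given by one ordinary differential equation. It defines $\bar R\propto\gavg$ and a probability distribution of dipole sizes,
\begin{align}
\bar R=\int_0^\infty b\,\dd b\;\bar V|u|^2,\qquad
\E[\Phi]=\frac1{\bar R}\int_0^\infty b\,\dd b\;\bar V|u|^2\,\Phi(b).
\end{align}

\textbf{Error of the angular average.}---%
Because $H+iV$ is not Hermitian, the usual convexity arguments do not apply to the rate. We start instead from its stationarity, which was used for isotropic kernels in Refs.~\cite{AMYvar,AD}. We then confine the resolvent to a circle, an idea familiar from bounds on complex conductivities \cite{CG}.

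Let $\bm\chi=(V-\bar V)\bm\psi$. Pairing the equation for $\bm\Psi$ with $\bm\psi-\bm\Psi_0$, and that for $\bm\psi$ with $\bm\Psi-\bm\Psi_0$, gives $(\bm\Psi_0,V\bm\Psi)-(\bm\Psi_0,\bar V\bm\psi)=(\bm\chi,\bm\Psi)$. All pairings converge, since $\bm\psi$ decays exponentially and $V$ grows at most quadratically. Next, $\bm\Psi=\bm\psi-i(H+iV)^{-1}\bm\chi$, and $(\bm\chi,\bm\psi)$ vanishes upon angular integration. Hence, exactly,
\begin{align}
R-\bar R=\mathrm{Im}\,\big(\bm\chi,(H+iV)^{-1}\bm\chi\big). \label{eq:exact}
\end{align}

For any $a>0$, set $A=H+aV$, $\varrho=\frac12\sqrt{1+a^2}$, and $\alpha=\arctan a$. The operator $K=A^{-1/2}HA^{-1/2}$ is real and self-adjoint, with $0\le K\le1$. The function $1/[k+i(1-k)/a]$ maps real $k$ into the circle through $0$, $1$, and $-ia$, which has center $\varrho e^{-i\alpha}$ and radius $\varrho$. Therefore
\begin{align}
(H+iV)^{-1}=A^{-1/2}\frac1{K+i(1-K)/a}A^{-1/2}
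=\varrho\,A^{-1/2}\big(e^{-i\alpha}+\mathcal U\big)A^{-1/2}
\end{align}
with $\mathcal U$ unitary. Write $e^{-i(\alpha/2+\pi/4)}\bm\chi=\bm\chi_1+i\bm\chi_2$ with real $\bm\chi_j$, and let $Q_j=(\bm\chi_j,A^{-1}\bm\chi_j)$. In Eq.~\eqref{eq:exact}, the term $e^{-i\alpha}$ contributes $\varrho(Q_1-Q_2)$, and $\mathcal U$ contributes at most $\varrho(Q_1+Q_2)$ in modulus. Thus
\begin{align}
-2\varrho\,Q_2\le R-\bar R\le2\varrho\,Q_1. \label{eq:Q}
\end{align}

Now $Q_j$ is the supremum of $2(\bm\eta,\bm\chi_j)-(\bm\eta,A\bm\eta)$ over real fields, which can be taken odd in $\vb b$. Dropping the radial derivative and the mass from $A$ increases this supremum and decouples the circles of fixed $b$. With $v=b^2V$ and $t=b^2\bar V$, each circle poses the problem
\begin{align}
N(b)=\sup_{\bm\eta(\phi+\pi)=-\bm\eta(\phi)}
\big\langle2(v-t)\,\hat{\vb b}\cdot\bm\eta-|\partial_\phi\bm\eta|^2-av|\bm\eta|^2\big\rangle. \label{eq:N}
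\end{align}
For any $\Phi(b)\ge N/t$, we obtain $Q_1\le\bar R\,\E[\Phi\cos^2(\theta+\alpha/2+\pi/4)]$, and the same for $Q_2$ with $\sin^2$. Equation~\eqref{eq:Q} becomes
\begin{align}
\Big|\frac\gamma\gavg-1+\varrho\,\E\big[\Phi\sin(2\theta+\alpha)\big]\Big|\le\varrho\,\E[\Phi]. \label{eq:master}
\end{align}

\textbf{Results for $\gamma/\gavg$.}---%
The kernel can be eliminated from Eq.~\eqref{eq:master} by measuring dipole sizes with
\begin{align}
s(b)=\Big(\int_0^bb'\,\dd b'\;\bar V(b')\Big)^{1/2}.
\end{align}
In Appendix~\ref{app:circle}, we use the positivity of $C(\vb q_\perp)$ to prove, for $a=1/2$,
\begin{align}
t\le4s^2,\qquad \frac Nt\le\epsilon^2\Big(\frac s3+\frac{s^2}4\Big). \label{eq:circle}
\end{align}
In Appendix~\ref{app:radial}, we prove that for all kernels, energies, and masses,
\begin{align}
\E[s]\le0.772,\qquad\E[s^2]\le1.06,\qquad\E[s^3]\le2.32. \label{eq:moments}
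\end{align}
With $\Phi=\epsilon^2(s/3+s^2/4)$ and $\varrho=\sqrt5/4$, the right-hand side of Eq.~\eqref{eq:master} is below $0.293\,\epsilon^2$. This yields our main result. \emph{For every kernel obeying Eq.~\eqref{eq:class}, every $p>0$, and every $0<z<1$,}
\begin{align}
\boxed{\;|\gamma-\gavg|\le\tfrac35\,\epsilon^2\,\gavg,\qquad
|\gamma-\gamma_0|\le\tfrac3{10}\,\epsilon^2\,\gavg,\;} \label{eq:main}
\end{align}
\emph{where}
\begin{align}
\gamma_0=\gavg\Big\{1-\frac{\epsilon^2}{48}\,\E\big[(4s+3s^2)(2\sin2\theta+\cos2\theta)\big]\Big\}.
\end{align}
No expansion in $\epsilon$ has been made, and $\epsilon$ may be replaced by any larger value up to $1$. One isotropic solution therefore locates the rate within $\pm0.3\,\gavg$ even when nothing is known about the angular dependence.

The power $\epsilon^2$ is optimal. In the harmonic limit of many small kicks and negligible mass, take $V\propto\omega_+^2b_1^2+\omega_-^2b_2^2$ with $\omega_\pm^2=1\pm\epsilon$. The oscillator propagator \cite{HI,BHL} gives, with $a_\pm=\omega_\pm/\sinh\omega_\pm\tau$,
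\begin{align}
\frac\gamma\gavg&=\int_0^\infty\dd\tau\Big[\frac1{\tau^2}-\frac{a_++a_-}2\sqrt{a_+a_-}\Big]\nonumber\\
&=1-\frac{\epsilon^2}8\int_0^\infty\frac{\dd\tau}{\sinh^2\tau}\Big[\tau^2-3+\frac{3\tau^2}{\sinh^2\tau}\Big]+\mathcal O(\epsilon^4)
=1-\frac{12-\pi^2}{48}\epsilon^2+\mathcal O(\epsilon^4).
\end{align}
The best constant in the first inequality of Eq.~\eqref{eq:main} thus lies between $0.044$ and $0.6$. We have not determined it.

A tighter bound holds when the dipole cross section is only moderately anisotropic. Dropping also the angular derivative in Eq.~\eqref{eq:N} gives $N/t\le(\kappa-1)/a$, where $\kappa(b)=\av V\av{1/V}$. Letting $a\to\infty$ in Eq.~\eqref{eq:master}, we find
\begin{align}
-\E\big[(\kappa-1)\cos^2\theta\big]\le\frac\gamma\gavg-1\le\E\big[(\kappa-1)\sin^2\theta\big]. \label{eq:kappa}
\end{align}
If $C(\vb b)$ varies by at most a factor $r$ around each circle, so does $V$, and the Kantorovich inequality gives $\kappa-1\le(r-1)^2/(4r)$. For $r=1.5$, the interval \eqref{eq:kappa} has a half-width of at most $2.1\%$ at all energies.

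Finally, consider energetic jets. The isotropic Coulomb tail of the kernel leads to $C(\vb b)=\frac12\hat q_0b^2\ln(1/b)+\mathcal O(b^2)$ at small $b$, with $\hat q_0>0$ independent of the angle \cite{ABL}. For any fixed kernel of this form, $\kappa-1=\mathcal O(1/\ln^2b)$ in units of $m_D$. We take $a=1/2$ and use $\Phi=2(\kappa-1)$ for $b<p^{-1/8}$. For larger $b$, we have $s\gtrsim p^{1/4}$, so Eq.~\eqref{eq:circle} allows $\Phi=\mathcal O(p^{-1/4}s^3)$. By Eq.~\eqref{eq:moments}, at fixed $z$,
\begin{align}
\gamma/\gavg=1+\mathcal O(1/\ln^2p),\qquad p\to\infty.
\end{align}

\textbf{Results for $\gT/\gamma$.}---%
In a gluon plasma with distribution $f$ and 't Hooft coupling $\lambda$, the rate $\gT$ is computed from
\begin{align}
C^{T_\ast}=\frac{\lambda T_\ast m_D^2}{q_\perp^2(q_\perp^2+m_D^2)},\qquad
m_D^2=4\lambda\!\int\!\frac{\dd^3\vb k}{(2\pi)^3}\frac fk,\qquad
T_\ast m_D^2=2\lambda\!\int\!\frac{\dd^3\vb k}{(2\pi)^3}f(1+f). \label{eq:Tstar}
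\end{align}
We compare it with the rate $\gamma$ from the full kernel of Ref.~\cite{ABL}, which uses isotropic hard-thermal-loop (HTL) screening \cite{BL}, for a parton moving along the $x$ axis, transverse to the beam. We take the initial condition of Refs.~\cite{KZ,ABL},
\begin{align}
f(\vb k)=\frac{2A_\xi k_0}{\lambda k_\xi}\,e^{-2k_\xi^2/(3k_0^2)},\qquad k_\xi^2=k_x^2+k_y^2+\xi^2k_z^2, \label{eq:f}
\end{align}
and vary $\xi$ at fixed $k_0$ and energy density. As $\xi\to\infty$, the substitution $k_z\to k_z/\xi$ shows that $A_\xi/\xi$, $m_D$, and $T_\ast/\xi$ approach positive constants.

For the kernel \eqref{eq:Tstar}, $V$ depends on $p$ and $T_\ast$ only through their product. Large $T_\ast$ is therefore equivalent to the high-energy limit, where $R$ is asymptotically proportional to $m_D[\lambda pT_\ast\ln(\lambda pT_\ast/m_D^2)]^{1/2}$ at fixed $z$, by Eqs.~(3.1a) and (3.2) of Ref.~\cite{AD}. In Appendix~\ref{app:xi}, we prove that the full rate $\gamma$ instead stays between two positive constants. Hence, \emph{for fixed $p$, $z$, and $\lambda$, there are $c,c'>0$ such that for all large $\xi$,}
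\begin{align}
\boxed{\;c\sqrt{\xi\ln\xi}\le\gT/\gamma\le c'\sqrt{\xi\ln\xi}.\;} \label{eq:xi}
\end{align}

The cause is the Bose factor. The full kernel contains $f(\vb k)f(\vb k-\vb q)$, which $T_\ast$ replaces by $f(\vb k)^2$. Once the longitudinal width of $f$ falls below $m_D$, a typical kick moves the recoiling gluon out of the occupied region, while $T_\ast$ still assigns it the full enhancement. This is consistent with the factor of three found at $\xi=10$ in Ref.~\cite{ABL}.
\newline

\textbf{Conclusion.}---%
We have shown that the two isotropic approximations to the splitting rate behave very differently. The error of the angular average is at most quadratic in the anisotropy and bounded uniformly over all kernels. For kernels with an isotropic Coulomb tail, it vanishes at high energy. The error of the $T_\ast$ prescription is unbounded already for the standard family of initial conditions. Kinetic theory simulations can thus keep their isotropic solvers, with a guaranteed error, if they use the angular average of the actual kernel as input.

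The universal constant in Eq.~\eqref{eq:main} is well above the deviations found for specific kernels \cite{ABL,L}, and percent-level guarantees require information on the anisotropy, as in Eq.~\eqref{eq:kappa}. Our results concern the unpolarized rate in an infinite medium. Equation~\eqref{eq:xi} compares two prescriptions within the isotropic screening scheme, which omits plasma instabilities. Extensions to finite media and polarized rates remain open.

\appendix

\section{Details on the angular estimate}\label{app:circle}
Here, we prove Eq.~\eqref{eq:circle}, with $a=1/2$ throughout.

\subsection{Reduction to a single kick}
By Eq.~\eqref{eq:eps}, $V=(1-\epsilon)\bar V+\epsilon V_1$, where $V_1$ has average $\bar V$ and is a superposition of functions $1-\cos\vb q\cdot\vb b$ with nonnegative weights. With $v_1=b^2V_1$, the rescaling $\bm\eta\to\epsilon\bm\eta$ gives
\begin{align}
N=\epsilon^2\sup\big\langle2(v_1-t)\,\hat{\vb b}\cdot\bm\eta-|\partial_\phi\bm\eta|^2-a[(1-\epsilon)t+\epsilon v_1]\,|\bm\eta|^2\big\rangle.
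\end{align}
The quantities $v_1$, $t$, and $s^2$ are linear in $V_1$. At fixed $b$, we write $V_1$ as a probability mixture of single-kick potentials, each normalized to the same $s$. The supremum of an average is at most the average of the suprema. It therefore suffices to take
\begin{align}
v=\Lambda[1-\cos(x\cos\phi)],\qquad\Lambda,x>0,
\end{align}
and to show $t\le4s^2$ and $N,N_0\le t(s/3+s^2/4)$. Here $N_0$ denotes Eq.~\eqref{eq:N} with $av$ replaced by $at$.

Let $e_+=\sqrt2\cos\phi$ and $e_-=\sqrt2\sin\phi$. In terms of the Bessel functions $J_n(x)$, define
\begin{align}
\mu_\pm(x)=1-J_0\pm J_2,\qquad d=\frac{J_2}{1-J_0},
\end{align}
so that $\mu_-=1-2J_1/x$. Then
\begin{align}
t=\Lambda(1-J_0),\qquad t_\pm\equiv\av{e_\pm^2v}=\Lambda\mu_\pm=t(1\pm d),\qquad2s^2=t_-.
\end{align}
In particular, $t\le4s^2$ is equivalent to $d\le1/2$. We decompose $ve_\pm=t_\pm e_\pm+r_\pm$, where $r_\pm$ contains only harmonics of order three or higher, and write $\av{r_\pm^2}=c_\pm t_\pm^2$. The identity $(1-\cos y)^2=2(1-\cos y)-\frac12(1-\cos2y)$ gives
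\begin{align}
c_\pm=\frac2{\mu_\pm(x)}-\frac{\mu_\pm(2x)}{2\mu_\pm(x)^2}-1. \label{eq:c}
\end{align}

\subsection{Bound on $N$}
We have $N=(N_++N_-)/2$, where $N_\pm$ is the scalar version of Eq.~\eqref{eq:N} with $\hat{\vb b}\to e_\pm$. For any real $\beta$, we use $-av\eta^2\le-2\beta ve_\pm\eta+\beta^2ve_\pm^2/a$ and maximize each harmonic separately. This gives
\begin{align}
N_\pm\le\big[(1-\beta)t_\pm-t\big]^2+\frac{\beta^2t_\pm}a+\frac{c_\pm}9(1-\beta)^2t_\pm^2.
\end{align}
In the rest of this subsection, $c_\pm$ may be replaced by upper bounds. Let $\rho=1/(1+at_\pm)\le1/\sqrt{2t_\pm}$, and choose $(1-\beta)t_\pm=\rho t_\pm+(1-\rho)t$. The first two terms then add up to $\rho d^2t^2$. By convexity, $(1-\beta)^2t_\pm^2\le\rho t_\pm^2+(1-\rho)t^2$. Thus
\begin{align}
\frac{N_\pm}{t^2}\le\frac{c_\pm}9+\frac{D_\pm}{\sqrt{2t_\pm}},\qquad
D_\pm=\max\Big\{0,\;d^2+\frac{c_\pm}9(d^2\pm2d)\Big\}.
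\end{align}
Inserting $t=2s^2/(1-d)$, we obtain $N/t\le\mathsf As+\mathsf Bs^2$ with
\begin{align}
\mathsf A=\frac12\Big[\frac{D_+}{\sqrt{1-d^2}}+\frac{D_-}{1-d}\Big],\qquad
\mathsf B=\frac{c_++c_-}{9(1-d)}.
\end{align}

We now verify $|d|\le1/2$, $\mathsf A\le1/3$, and $\mathsf B\le1/4$ for all $x$. Let $x_2=5.1356\ldots$ be the first positive zero of $J_2$. The tabulated values and extrema of Bessel functions \cite{AS}, whose successive extrema decrease in modulus, give
\begin{align}
\pi\le x\le x_2:&\quad J_0\le-0.13,\quad0\le J_2\le0.487,\quad\mu_-\ge0.81,\nonumber\\
x\ge x_2:&\quad J_0\le0.301,\quad|J_2|\le0.314,\quad\mu_-\ge0.935,\label{eq:bessel}\\
x\ge2x_2:&\quad J_0\le0.219,\quad J_2\ge-0.221,\quad\mu_+\ge0.56.\nonumber
\end{align}

\emph{(i) $x\le\pi$.} As a function of $y=\cos^2\phi$, $v$ increases and $v/y$ decreases. For any angular weight, normalize $y$ and $v$ to functions $\tilde y$ and $\tilde v$ of mean one. Then $\tilde y-\tilde v$ has mean zero and changes sign once, from negative to positive. Its product with any increasing function of $y$ therefore has nonnegative mean.

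The uniform weight and the function $y$ give $\av{yv}/t\le3/4$, that is, $d\le1/2$. The weights $e_\pm^2$ and the function $\tilde y+\tilde v$ show that $c_\pm$ are at most their values for $v\propto y$, namely $c_+=1/9$ and $c_-=1$. With these values, $\mathsf A$ and $\mathsf B$ are nondecreasing in $d\ge0$. At $d=1/2$, we find $\mathsf A=43/(162\sqrt3)+1/6<0.32$ and $\mathsf B=20/81$.

\emph{(ii) $\pi\le x\le x_2$.} Here $0\le d\le0.44$. Equations~\eqref{eq:c} and \eqref{eq:bessel} allow us to use $c_-=1$ and $c_+=2/\mu_+-1\le1$. Then $\mathsf A<0.28$ and $\mathsf B=2/[9(1-J_0)(1-d^2)]<0.244$.

\emph{(iii) $x\ge x_2$.} Here $d\ge-0.45$ and $d=J_2/(\mu_-+J_2)\le0.26$. We may use $c_-=0.61$ and $c_+=2/\mu_+-0.28/\mu_+^2-1$. For $d\ge0$, we have $\mu_+\ge0.935$ and hence $c_+<1$. For $d<0$, we have $D_+\le d^2$. In both cases $D_\pm\le(10d^2+2|d|)/9$, which gives $\mathsf A<0.3$.

Since $1-d=2\mu_-/(\mu_++\mu_-)$, the condition $\mathsf B\le1/4$ follows from
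\begin{align}
\frac2{\mu_+}-\frac{0.28}{\mu_+^2}-0.39\le\frac{4.2}{\mu_++0.935}.
\end{align}
After clearing denominators, the right side minus the left side exceeds $2.56\mu_+^2-1.59\mu_++0.26$. This quadratic has negative discriminant and is positive.

\subsection{Bound on $N_0$}
Maximizing each harmonic gives
\begin{align}
N_0\le\frac{d^2t^2}{1+t/2}+\frac{\sigma^2}9,\qquad
\sigma^2=\frac{\av{r_+^2}+\av{r_-^2}}2\le\av{v^2}-t^2\le\frac{\Lambda^2}2\big[1+J_0(2x)\big].
\end{align}
In case (i), $\sigma^2/(ts^2)\le(1+d)^2/[9(1-d)]+1-d\le3/2$. In cases (ii) and (iii), Eq.~\eqref{eq:bessel} gives $\sigma^2/(ts^2)\le[1+J_0(2x)]/[(1-J_0)\mu_-]\le1.88$. Using $|d|\le1/2$ and $t\le4s^2$, we find
\begin{align}
\frac{N_0}t\le\frac{s^2}{1+2s^2}+0.209\,s^2\le\frac s3+\frac{s^2}4.
\end{align}
The last step requires $s/(1+2s^2)\le1/3+0.041s$. For $s\le1/2$, the left side is at most $1/3$. For $s\ge1/2$, the right side exceeds $1/\sqrt8$, the maximum of the left side. This completes the proof of Eq.~\eqref{eq:circle}.

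\section{Distribution of dipole sizes}\label{app:radial}
Here, we prove Eq.~\eqref{eq:moments} by an energy decay estimate, in the spirit of Saint-Venant's principle \cite{Toupin}. Let $X=b^2$ and $y=bu$, with primes denoting $\dd/\dd X$. The isotropic equation reads
\begin{align}
y''=(M+iU)\,y,\qquad M=\frac{m^2}{4X},\qquad U=\frac{\bar V}{4X},\qquad y(0)=1.
\end{align}
The quantities $n=|y|^2$, $r=-n'$, $h=|y'|^2$, and $j=-\mathrm{Im}(y^\ast y')$ obey
\begin{align}
j'=-Un,\qquad r'=-2h-2Mn,\qquad h'=-2Uj-Mr. \label{eq:system}
\end{align}
They vanish at infinity, so all four are nonnegative. The weight in $\E$ is proportional to $Un\,\dd X$. Define $k=s/X$ and $\nu=1-U/k^2=1-t/(4s^2)$. Then $s'=U/k$ and $k'=-\nu k/X$, and $\nu\ge0$ by Eq.~\eqref{eq:circle}.

Let $P(s)$ have derivatives $P_i=\dd^iP/\dd s^i$. Suppose that $P$, $P_1$, $P_2$, and $P_3$ vanish at $s=0$ and that $P_3\ge0$. Then $P,P_1,P_2\ge0$ and $P_1\le sP_2$. Consider the nonnegative function
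\begin{align}
\mathcal S=Pj+\tfrac14P_3\,kn+\tfrac14P_2\,r+\tfrac12P_1\,h/k.
\end{align}
By Eq.~\eqref{eq:system}, the terms containing $j$ cancel in its derivative, and
\begin{align}
\mathcal S'=\Big(\frac{P_4}4-P\Big)Un
-\nu\Big[\frac{P_3k}4\Big(r+\frac nX\Big)+\Big(P_2-\frac{P_1}s\Big)\frac h2\Big]
-\frac M2\Big(P_2n+\frac{P_1r}k\Big).
\end{align}
The last two terms are nonpositive. As $X\to0$, we have $s^2/X\to0$, and $y'=\mathcal O(\ln X)$ because $U$ is integrable there by Eq.~\eqref{eq:class}. Hence $\mathcal S(0)=0$, and integration gives
\begin{align}
\E[P-P_4/4]\le0.
\end{align}

We now solve $P-P_4/4=s^\ell-c_\ell$ with vanishing initial data. If the solution has $P_3\ge0$, then $\E[s^\ell]\le c_\ell$. With $\tau=\sqrt2s$, one finds
\begin{align}
P_3=\sqrt2\,c_\ell(\sinh\tau+\sin\tau)-
\begin{cases}
\cosh\tau-\cos\tau,&\ell=1,\\
\sqrt2(\sinh\tau-\sin\tau),&\ell=2,\\
3(\cosh\tau+\cos\tau-2),&\ell=3.
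\end{cases}
\end{align}
For $\ell=1$, the derivative of $(\cosh\tau-\cos\tau)/(\sinh\tau+\sin\tau)$ has the sign of $\sin\tau$. Its local maxima equal $\coth(\tau/2)$ at odd multiples of $\pi$, so $c_1=0.772>\coth(\pi/2)/\sqrt2$ suffices. For $\ell=2$, we use
\begin{align}
-\frac{\sin\tau}{\sinh\tau}\le\frac{\sqrt2\,e^{-5\pi/4}}{1-e^{-2\pi}}<0.028<\frac{1.06-1}{1.06+1},
\end{align}
so $c_2=1.06$ suffices. For $\ell=3$, any $c_3\ge3c_1$ works, because $\cos\tau-2\le-\cos\tau$. This proves Eq.~\eqref{eq:moments}.

\section{The full rate at large anisotropy}\label{app:xi}
Here, we show that $R$ stays between positive constants for the distribution \eqref{eq:f}. We set $m_D=1$, and $\lesssim$ denotes an inequality up to a factor independent of $\xi\ge1$.

\subsection{Bound on the matrix element}
Let $\vb q=\vb k-\vb k'=(\omega,\vb q_\perp)$, with $\omega$ along the $x$ axis. Define $w=\omega/q$, $\bar k=(k+k')/2$, and $k^-=k-k_x$. Energy conservation reads $k^-=k'^-$. In Coulomb gauge, the kernel of Ref.~\cite{ABL} is
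\begin{align}
C(\vb q_\perp)&=2\lambda^2\int\frac{\dd^3\vb k\,\dd\omega}{(2\pi)^3}\,\delta(k^--k'^-)\,\frac{|\mathcal A|^2}{kk'}f(\vb k)\big[1+f(\vb k')\big],\\
\mathcal A&=\frac{\bar k}{q^2+\Pi_L}-\frac{\bar k(1-w^2)-k^-}{q_\perp^2+\Pi_T},\label{eq:A}
\end{align}
with the HTL self-energies
\begin{align}
\Pi_L=1-\frac w2\Big(\ln\frac{1+w}{1-w}-i\pi\Big),\qquad\Pi_T=\frac{1-(1-w^2)\Pi_L}2.
\end{align}
The second numerator in Eq.~\eqref{eq:A} is the scalar product of the parts of $\hat{\vb x}$ and $(\vb k+\vb k')/2$ transverse to $\vb q$. Their components along $\vb q$ are $w$ and $\bar kw$, so its modulus is at most $\bar k(1-w^2)$.

We have $\mathrm{Re}\,\Pi_T\ge0$ and $|\mathrm{Im}\,\Pi_T|=\pi|w|(1-w^2)/4$. Furthermore, $|q^2+\Pi_L|\ge\pi|w|/2$ everywhere and $|q^2+\Pi_L|\ge q^2$ for $|w|\le1/2$. For $|w|\ge1/2$, we use $|q^2+\Pi_L|\ge q^2|\mathrm{Im}\,\Pi_L|/|\Pi_L|\gtrsim q^2(1-w^2)^{1/8}$. Together,
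\begin{align}
|\mathcal A|^2\lesssim\frac{\bar k^2}{(1-w^2)^{1/4}(q^4+w^2)}. \label{eq:Abound}
\end{align}

\subsection{Upper bound on the rate}
Equation~\eqref{eq:R} and $1-J_0(x)\le\min(x,x^2)$ give
\begin{align}
R\le R_1\lesssim\int_{\vb q_\perp}C(\vb q_\perp)\min(q_\perp,q_\perp^2)=I_f+I_{ff},
\end{align}
where the two terms are linear and quadratic in $f$.

In $I_f$, we fix $\vb k$ and use the delta function for the $q$ integral, so that $\dd^3\vb q\,\delta(k^--k'^-)/k'\to2q\,\dd\Omega_q/(1-w^2)$ on the allowed directions. We insert Eq.~\eqref{eq:Abound} together with
\begin{align}
\min(q_\perp,q_\perp^2)\le\frac{2q^2\sqrt{1-w^2}}{1+q},\qquad
\bar k\le(1+k)(1+q),\qquad
\frac{q^3(1+q)}{q^4+w^2}\le\frac2{\sqrt{|w|}}.
\end{align}
This gives
\begin{align}
I_f\lesssim\int\dd^3\vb k\,\frac{(1+k)^2}kf(\vb k)\int_{-1}^1\frac{\dd w}{\sqrt{|w|}\,(1-w^2)^{3/4}}\lesssim1,
\end{align}
since $m_D$ and the energy density control the $\vb k$ integral.

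In $I_{ff}$, we write $f=\xi\int_0^\infty\dd r\,\varpi(r)\Theta(r-k_\xi)$, where $0\le\varpi\lesssim r^{-2}e^{-cr^2}$ with a fixed $c>0$. The step functions for $\vb k$ and $\vb k'$ impose $k<r$, $k'<r'$, $|k_z|<r/\xi$, and $|k_z'|<r'/\xi$. The ranges of $k_z$ and $k_z'$ cancel the factor $\xi^2$. Using $\dd^3\vb k/k=\dd k^-\dd k_y\dd k_z/k^-$, we obtain
\begin{align}
I_{ff}\lesssim\int\dd r\,\dd r'\,\varpi(r)\varpi(r')\,rr'\sup_{k_z,k_z'}Y,\qquad
Y=\int\frac{\dd k^-}{k^-}\frac{\dd q_y}{|q_y|}\,\dd\omega\;q_\perp^2|\mathcal A|^2. \label{eq:Iff}
\end{align}
Here we traded $k_y+k_y'$ for $\omega=(\vb k_\perp+\vb k_\perp')\cdot\vb q_\perp/(2k^-)$, and $Y$ is restricted to $k<r$ and $k'<r'$.

Let $L=1+r+r'$. Then $k_\perp^2,k_\perp'^2\le2Lk^-$. It follows that $k^-\ge q_\perp^2/(8L)$ and that $\omega$ lies in an interval of length $\Delta=|q_y|\sqrt{8L/k^-}$. In addition, $q_\perp^2=2(kk'-\vb k\cdot\vb k')\le4rr'$.

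By Eq.~\eqref{eq:Abound}, $q_\perp^2|\mathcal A|^2\lesssim L^2\,qq_\perp/(q^4+w^2)$. The fraction is at most $1/q_\perp^2$. Splitting its integral at $|\omega|=q_\perp$ shows that
\begin{align}
\int\frac{qq_\perp\,\dd\omega}{q^4+w^2}\lesssim
\int\frac{q_\perp^2\,\dd\omega}{q_\perp^4+\omega^2/(2q_\perp^2)}+\int\frac{q_\perp|\omega|\,\dd\omega}{\omega^4+1/2}\lesssim q_\perp.
\end{align}
The $\omega$ integral in $Y$ is thus $\lesssim L^2\min(q_\perp,\Delta/q_\perp^2)\le L^2(q_\perp\Delta)^{1/4}$, and
\begin{align}
Y\lesssim L^2\int_0^{2\sqrt{rr'}}\frac{\dd q_y}{q_y^{3/4}}\int_{q_\perp^2/(8L)}^\infty\frac{\dd k^-}{k^-}\Big(\frac{8Lq_\perp^2}{k^-}\Big)^{1/8}\lesssim L^{9/4}(rr')^{1/8}.
\end{align}
The remaining integrals in Eq.~\eqref{eq:Iff} converge, and hence $R\le R_1\lesssim1$.

\subsection{Lower bound on the rate}
The density of gluons with $1\le k\le2$ and $k_x<0$ is bounded below uniformly in $\xi$. For these gluons, $q_\perp^2\mathcal A\to k^-\ge1$ uniformly as $q_\perp\to\infty$. Thus $C(\vb q_\perp)\gtrsim1$ on a fixed annulus, and $\bar V\gtrsim b^2$ at small $b$.

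The radial Green function of $H$ obeys $I_1(mb_<)K_1(mb_>)\le I_1(mb)K_1(mb')$, where $b_<$ and $b_>$ are the smaller and larger of $b$ and $b'$. By Cauchy--Schwarz and $\bar R\le R_1$,
\begin{align}
|u(b)-u_0(b)|\le\frac{I_1(mb)}m\int_0^\infty b'\dd b'\,u_0\bar V|u|\le\frac{I_1(mb)}mR_1.
\end{align}
Since $R_1\lesssim1$ and $u_0\simeq1/b$ at small $b$, we have $|u|\ge u_0/2$ on a disk whose radius does not depend on $\xi$. Therefore $\bar R\gtrsim1$. Equation~\eqref{eq:main} then gives $R\ge\frac25\bar R\gtrsim1$, which completes the proof of Eq.~\eqref{eq:xi}.

\end{document}
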